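# A two-point proof that the Ramsey property excludes MAD families

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Luo and Zhang proved Mathias's conjecture that the Ramsey property excludes infinite maximal almost disjoint families. We give a one-paragraph proof. It uses their colouring, but needs neither their splitting lemma nor any recursive construction. Inside any infinite set we exhibit two subsets of opposite colours that differ in two points. The same idea shortens their proofs for the ideals $\mathcal{ED}$, $\mathcal{ED}_{\rm fin}$ and $\mathrm{Fin}^\alpha$.

## 1. Introduction

We work in ZF. For $H\subseteq\omega$, let $[H]^\omega$ be the set of infinite subsets of $H$. A set $P\subseteq[\omega]^\omega$ is *Ramsey* if, for some infinite $H$, the set $[H]^\omega$ is contained in $P$ or disjoint from $P$.

A family $\mathcal A\subseteq[\omega]^\omega$ is *MAD* if distinct members have finite intersection and every infinite subset of $\omega$ has infinite intersection with some member. It is *Dedekind-infinite* if it contains an infinite sequence of distinct members.

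Following [1], a class $\Gamma$ of subsets of Polish spaces is a *good pointclass* if it contains the clopen sets and is closed under countable unions, countable intersections, finite products, continuous images and continuous preimages. We say that $\Gamma$ is Ramsey if every subset of $[\omega]^\omega$ in $\Gamma$ is Ramsey.

**Theorem 1** (He–Luo–Zhang [1, Theorems 1.2 and 3.1]). *A good Ramsey pointclass contains no Dedekind-infinite MAD family. Under countable choice for reals, $\mathsf{CC}_{\mathbb R}$, it therefore contains no infinite MAD family.*

### Previous results

Mathias [4] proved that no infinite MAD family is analytic. He asked whether the Ramsey property for all sets excludes infinite MAD families. Törnquist [7] showed that there are none in Solovay's model, and Neeman and Norwood [5] showed that there are none under $\mathsf{AD}^+$. Schrittesser and Törnquist [6] answered Mathias's question assuming dependent choice and a uniformization principle. Theorem 1 removed uniformization and weakened the choice assumption. In [2], He, Luo and Zhang also eliminate $\mathsf{CC}_{\mathbb R}$, by a separate argument for Dedekind-finite families.

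The simplest earlier proof of Theorem 1 known to me is the one in [1, §3], which is also Case 1 of [2]. It makes a sequence of members of $\mathcal A$ pairwise disjoint and uses them to code each $x\in[\omega]^\omega$ by a set $x^*$. It then proves two lemmas about an arbitrary infinite $H$.

* *Hiding:* for some $y\in[H]^\omega$, the set $y^*$ lies inside a member of $\mathcal A$.
* *Splitting:* for some $y\in[H]^\omega$ and $A\in\mathcal A$, both $y^*\cap A$ and $y^*\setminus A$ are infinite.

The splitting lemma ([1, Claim 3.3], [2, Claim 2.4]) is the longer one. It applies hiding, uses the fact that the resulting $A$ differs from every member of the fixed sequence, and then runs an infinite recursion with four clauses that alternately leaves and re-enters $A$.

### What is new

The splitting lemma is unnecessary. An infinite subset of $A$, together with a *single* point outside $A$, already lies in no member of $\mathcal A$. We obtain such a point by putting two numbers in front of $y$. This removes the recursion. It also removes the disjointification, since $A$ now has to differ from only one suitable member of the sequence.

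The result is Proposition 2, whose conclusion is sharper than failure of the Ramsey property: the two sets of opposite colours differ in just two points.

The coding, the colouring and the idea of discarding pairs are from [1]. As [2] explains, the coding adapts an operator of [6] and a construction of Mathias [3].

Section 2 is the complete proof of Theorem 1. The other two sections are supplements. Section 3 gives the choice-free form, and Section 4 removes the splitting lemmas from the results of [1] on other ideals. No earlier result is assumed.

## 2. The proof

Let $\mathcal A$ be a MAD family with distinct members $A_0,A_1,\dots$. Write $A_m(n)$ for the $n$-th element of $A_m$, counting from $0$.

The *pairs* of an infinite set $x=\{x_0<x_1<\cdots\}$ are $\{x_0,x_1\},\{x_2,x_3\},\dots$. The *code* of a pair $\{m<n\}$ is $A_m(n)$. Put
$$x^*=\{A_{x_0}(x_1),\,A_{x_2}(x_3),\,\dots\},\qquad P=\{x\in[\omega]^\omega:\ x^*\subseteq A\text{ for some }A\in\mathcal A\}.$$
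Each $x^*$ is infinite, because $A_m(n)\ge n$.

**Proposition 2.** *Every infinite $H\subseteq\omega$ has elements $m<n$ and an infinite subset $y$ lying above $n$ such that $y\in P$ and $\{m,n\}\cup y\notin P$. In particular, $P$ is not Ramsey.*

*Proof.* By maximality, some $A\in\mathcal A$ has infinite intersection with $H^*$. Pick $m\in H$ with $A_m\ne A$. Since $A_m\cap A$ is finite, there is $n>m$ in $H$ with $A_m(n)\notin A$. Let $y$ be the union of the infinitely many pairs of $H$ that lie above $n$ and have their code in $A$. Then $y^*\subseteq A$, so $y\in P$. But
$$(\{m,n\}\cup y)^*=\{A_m(n)\}\cup y^*$$
lies in no member of $\mathcal A$: the only member containing the infinite set $y^*$ is $A$, and $A$ omits $A_m(n)$. ∎

*Proof of Theorem 1.* Suppose that $\mathcal A$ as above belongs to a good pointclass $\Gamma$. The set $P$ is the projection of
$$([\omega]^\omega\times\mathcal A)\ \cap\ \bigcap_{i\in\omega}\{(x,B):A_{x_{2i}}(x_{2i+1})\in B\}.$$
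The sets in braces are clopen, so $P\in\Gamma$. By Proposition 2, $\Gamma$ is not Ramsey.

Under $\mathsf{CC}_{\mathbb R}$ every infinite set of reals is Dedekind-infinite: choose an injective $k$-tuple from it for each $k$, concatenate the tuples, and delete repetitions. This gives the second assertion. ∎

## 3. The choice-free form

For completeness we include the step that eliminates $\mathsf{CC}_{\mathbb R}$. The result and the argument are due to He, Luo and Zhang [2, Case 2]. We keep the definition of a good pointclass from [1], while [2] uses a variant.

**Theorem 3** [2]. *In ZF, a good Ramsey pointclass $\Gamma$ contains no infinite MAD family.*

*Proof.* Suppose that $\mathcal A\in\Gamma$ is an infinite MAD family. By Theorem 1 it is not Dedekind-infinite.

Let $s=(B_0,\dots,B_{k-1})$ be a finite sequence from $\mathcal A$. The set $\omega\setminus\bigcup_{j<k}B_j$ is infinite, since it contains all but finitely many points of any other member of $\mathcal A$. Let $e_s$ be its increasing enumeration. For $x\in[\omega]^\omega$, call $s$ an *$x$-chain* if $e_{s\restriction j}[x]\setminus B_j$ is finite for every $j<k$.

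The terms of an $x$-chain are distinct. By almost disjointness, each term is determined by $x$ and the earlier terms. Arbitrarily long $x$-chains would therefore unite to an injective infinite sequence in $\mathcal A$. So the $x$-chains have a greatest length $r(x)$. Finite changes to $x$ do not affect $r(x)$.

If $s$ is an $x$-chain, then some $B\in\mathcal A$ has infinite intersection with $e_s[x]$, and $s^\frown B$ is a chain for $x\cap e_s^{-1}[B]$. Hence $r$ is unbounded on $[H]^\omega$ for every infinite $H$.

Let $Q=\{x:r(x)\ge\min x\}$. Given $H$, take $y\in[H]^\omega$ with $r(y)\ge\min H$. Then $y\cup\{\min H\}$ belongs to $Q$, but its sufficiently late tails do not. So $Q$ is not Ramsey.

Finally, $x\in Q$ if and only if there is $(B_j)\in\mathcal A^\omega$ such that
$$\forall j\ \exists N\ \forall n\ge N\ \forall p\ \Big[\big(j<\min x,\ n\in x,\ p\text{ is the $n$-th element of }\omega\setminus\textstyle\bigcup_{i<j}B_i\big)\Rightarrow p\in B_j\Big].$$
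Here a finite chain is padded with a fixed member of $\mathcal A$. The condition in square brackets is clopen, and $\mathcal A^\omega$ is a countable intersection of continuous preimages of $\mathcal A$. Thus $Q\in\Gamma$, a contradiction. ∎

**Remark.** These proofs of Theorems 1 and 3 use only the following consequence of the Ramsey property. For each $X\subseteq[\omega]^\omega$ in $\Gamma$ there is an infinite $H$ such that
$$x\in X\iff x\setminus\{x_0,x_1\}\in X\qquad\text{for all }x\in[H]^\omega.$$
I do not know whether this hypothesis on a good pointclass is strictly weaker.

## 4. Other ideals

Let $\mathcal I$ be an ideal on a countable set $S$, and call the subsets of $S$ outside $\mathcal I$ *positive*. A family of positive sets is *$\mathcal I$-MAD* if distinct members have intersection in $\mathcal I$ and every positive set has positive intersection with some member. The ideals in the next theorem are defined in §4.1 and §4.2.

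**Theorem 4** [1, Theorem 1.5 and §6]. *Let $\mathcal I$ be $\mathcal{ED}$, $\mathcal{ED}_{\rm fin}$, or $\mathrm{Fin}^\alpha$ with $1\le\alpha<\omega_1$. A good Ramsey pointclass contains no Dedekind-infinite $\mathcal I$-MAD family.*

The proof in [1] needs two further splitting lemmas. We replace both by a finite modification, as in Proposition 2.

**Lemma 5.** *Let $\mathcal A$ be an $\mathcal I$-MAD family with distinct members $A_0,A_1,\dots$. Let $\Phi:[\omega]^\omega\to\mathcal P(S)$ be such that $\{x:p\in\Phi(x)\}$ is open for each $p\in S$. Suppose that:*

* (a) *$\Phi(x)\cap\Phi(y)$ is positive whenever $x_i=y_i$ for all large $i$. In particular, each $\Phi(x)$ is positive.*
* (b) *Every positive subset of $\Phi(x)$ contains $\Phi(y)$ for some $y\in[x]^\omega$.*
* (c) *For every infinite $H$ and every $m\in H$, the set $A_m\cap\bigcup_{x\in[H]^\omega}\Phi(x)$ is positive.*

*Then $P=\{x:\exists A\in\mathcal A\ \ \Phi(x)\subseteq A\}$ is not Ramsey, and it belongs to every good pointclass containing $\mathcal A$.*

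*Proof.* The relation $\Phi(x)\subseteq B$ is closed, so it is a countable intersection of clopen sets. The pointclass assertion follows as in Section 2.

Let $H=\{h_0<h_1<\cdots\}$. By maximality and (b), there are $A\in\mathcal A$ and an infinite $y\subseteq\{h_0,h_2,h_4,\dots\}$ with $\Phi(y)\subseteq A$. Thus $y\in P$.

Apply (c) to some $m\in H$ with $A_m\neq A$. This gives $x\in[H]^\omega$ and $p\in\Phi(x)\setminus A$. Take $k$ such that $p\in\Phi(w)$ whenever $w$ begins with $x_0,\dots,x_k$, and write $x_k=h_d$. Define $w\in[H]^\omega$ by the strictly increasing sequence
$$w_i=x_i\quad(i\le k),\qquad w_i=\max(y_i,h_{d+i})\quad(i>k).$$
Since $y_i\ge h_{2i}$, we have $w_i=y_i$ for all large $i$. By (a), the only member of $\mathcal A$ that could contain $\Phi(w)$ is $A$, which omits $p$. Thus $w\notin P$. ∎

To prove Theorem 4 it remains to supply $\Phi$. The maps below are variants of those in [1]. In all recursions we take the least available value, so no choice is used.

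### 4.1. The ideals $\mathcal{ED}$ and $\mathcal{ED}_{\rm fin}$

Here $S=\omega\times\omega$ or $S=\{(i,j):j\le i\}$, respectively. A set is positive if, for every $n$, it has at least $n$ points in each of infinitely many columns $\{i\}\times\omega$.

Recursively pick pairwise distinct numbers $c(m,n)$ such that $A_m$ has at least $n$ points in column $c(m,n)$. For $k<n$, let $g(m,k,n)$ be the $k$-th point of $A_m$ in that column.

Cut $x$ into consecutive blocks of sizes $3,4,5,\dots$. A block $b$ with minimum $m$ and maximum $n$ *codes* the points $g(m,k,n)$ for $k\in b\setminus\{m,n\}$. Let $\Phi(x)$ be the set of all coded points. Membership in $\Phi(x)$ is witnessed by an initial segment of $x$, which gives the openness condition.

(a) The blocks code $1,2,3,\dots$ points, in distinct columns. If $x_i=y_i$ for all large $i$, then $x$ and $y$ share all but finitely many blocks.

(b) Let $B\subseteq\Phi(x)$ be positive. Take blocks $b_1<b_2<\cdots$ of $x$ such that $b_j$ codes at least $j$ points of $B$. From $b_j$ keep the two endpoints and the first $j$ interior elements that code points of $B$. The resulting sets are the blocks of their union $y$, so $\Phi(y)\subseteq B$.

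(c) Every triple $m<k<n$ from $H$ is the first block of some $x\in[H]^\omega$. So for each $n>m$ in $H$, the set in (c) has at least $|H\cap(m,n)|$ points in column $c(m,n)$. It is therefore positive.

### 4.2. The ideals $\mathrm{Fin}^\alpha$

The definition uses fixed nondecreasing sequences of ordinals $\gamma^\beta_n<\beta$ with $\sup_n(\gamma_n^\beta+1)=\beta$, for $1\le\beta\le\alpha$. Let $S_0=\{\emptyset\}$, whose only positive subset is $S_0$ itself. Let
$$S_\beta=\{n^\frown s:n\in\omega,\ s\in S_{\gamma_n^\beta}\}.$$
A set $X\subseteq S_\beta$ is positive if $\{s:n^\frown s\in X\}$ is positive for infinitely many $n$.

Put $S=S_\alpha$. The initial segments of members of $S$ form a well-founded tree $T$ whose set of leaves is $S$. Call a nonempty subtree $U\subseteq T$ *full* if every node of $U\setminus S$ has infinitely many immediate successors in $U$. A nonempty union of full trees is full. By induction on $\alpha$, a set $X$ is positive exactly when it contains all the leaves of a full tree, and then there is a largest such tree $U_X$.

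Recursively pick pairwise distinct numbers $c(m,n)$ with $\langle c(m,n)\rangle\in U_{A_m}$. Also fix a tree with vertex set $\{-1\}\cup\omega$ and root $-1$, in which every vertex has infinitely many children and the parent $\pi(i)$ of each $i\ge0$ is less than $i$. For example, let $\pi(i)+1$ be the exponent of $2$ in $i+1$.

Given $x$, label these vertices by nodes of $T$ as follows.

* The root has label $\emptyset$.
* A child $i$ of the root has label $\langle c(m,n)\rangle$, where $(m,n)=(x_{2i},x_{2i+1})$.
* Each proper descendant $j$ of this $i$ is labelled in $U_{A_m}$, for the same $m$. If the label $t$ of $\pi(j)$ is in $S$, then $j$ also has label $t$. Otherwise its label is the $x_{2j}$-th immediate successor of $t$ in $U_{A_m}$.

Distinct children of a vertex whose label is not in $S$ receive distinct labels. Hence the labels form a full tree $T_x$. By induction on length, each $t\in T_x\setminus S$ labels exactly one vertex, and the labels of that vertex's children are exactly the immediate successors of $t$ in $T_x$.

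Put $\Phi(x)=T_x\cap S$. The label of $i$ depends only on $x_0,\dots,x_{2i+1}$, which gives the openness condition.

(a) Suppose that $x_i=y_i$ for all large $i$. The two labellings then agree on all sufficiently large children of the root and on their descendants. These labels, with $\emptyset$, form a full subtree of $T_x\cap T_y$.

(b) Let $B\subseteq\Phi(x)$ be positive. Every node of $U_B$ extends to a leaf in $B$, so $U_B\subseteq T_x$. Thus every vertex labelled in $U_B$ has infinitely many children labelled in $U_B$.

Put $\sigma(-1)=-1$. For $i\ge0$, let $\sigma(i)$ be the least child of $\sigma(\pi(i))$ that exceeds $\sigma(i-1)$ and is labelled in $U_B$. Let
$$y=\bigcup_{i\ge0}\{x_{2\sigma(i)},x_{2\sigma(i)+1}\}.$$
The map $\sigma$ is increasing and preserves parents. By induction, the $y$-label of $i$ is the $x$-label of $\sigma(i)$. Hence $\Phi(y)\subseteq B$.

(c) Fix $m\in H$. For each $n>m$ in $H$, consider $x=\{m\}\cup\{h\in H:h\ge n\}$. The vertex $0$ is a child of the root and has label $\langle c(m,n)\rangle$. Its descendants are labelled in $U_{A_m}$. As $n$ varies, these labels, with $\emptyset$, form a full tree whose leaves lie in the set in (c).

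Lemma 5 now applies to each of the ideals, and Theorem 4 follows. ∎
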